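\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AMSE}{{\rm AMSE}}

\begin{document}

\title{Low noise sensitivity of $\ell_q$-minimization:\\ a direct proof from ordinary least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weng and Maleki found the second-order term, as the noise vanishes, in the asymptotic mean square error of optimally tuned $\ell_q$-regularized least squares for dense signals in oversampled systems. Their proof starts from the state evolution equations of approximate message passing and analyzes them by a long chaining argument. We give a short proof that uses neither. The optimality condition writes the estimate as ordinary least squares minus a small correction. One pointwise inequality then shows that the gain over ordinary least squares is essentially a quadratic function of the tuning parameter, for all $q\in[1,2]$ at once. The argument also weakens the assumption for $q>1$ to the finiteness of the constant in the expansion, and closes the iterated logarithm gap for LASSO.
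\end{abstract}

\section{Introduction}

\subsection{Problem statement}

Suppose that $\beta\in\mathbb{R}^p$ is observed through $n>p$ noisy measurements $y=X\beta+w$. The $\ell_q$-regularized least squares (LQLS) estimate is
\begin{equation}\label{eq:lqls}
\hat\beta(\lambda,q)=\argmin_{b\in\mathbb{R}^p}\ \frac12\|y-Xb\|_2^2+\lambda\|b\|_q^q,\qquad 1\le q\le 2,\quad \lambda\ge0.
\end{equation}
Without noise, ordinary least squares (OLS, the case $\lambda=0$) already recovers $\beta$. With a little noise and a dense signal, OLS and all the optimally tuned LQLS estimates still have the same error to first order. The benefit of regularization thus lies in the second-order term. The main theorem of Weng and Maleki \cite[Theorem 4]{WM} describes this term when $n/p\to\delta>1$.

The purpose of this paper is to prove that theorem by comparing LQLS with OLS directly. Let $G=(X^\top X)^{-1}$, let $e$ be the error of OLS, and put $t=q\lambda$. The optimality condition of \eqref{eq:lqls} reads $\hat\beta-\beta=e-tGv$, where $v$ is a subgradient of $\frac1q\|\cdot\|_q^q$ at $\hat\beta$. Hence the squared error drops by exactly
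\[
2t\,(Ge)^\top v-t^2\|Gv\|_2^2 .
\]
We show that at low noise, $v$ can be replaced by the subgradient at the OLS estimate in the first term, and by the subgradient at $\beta$ in the second. It then remains to maximize a quadratic in $t$.

Section \ref{sec:related} compares this proof with earlier work. Section \ref{sec:frame} fixes the setting, Section \ref{sec:main} states the results, and Section \ref{sec:proof} proves them.

\subsection{Related work}\label{sec:related}

The proof in \cite{WM}, which is the only earlier one we know of, has three stages. First, the error is expressed through a fixed point equation involving the proximal operator of $|\cdot|^q$. This characterization comes from the message passing analysis of Bayati and Montanari \cite{BM} and its extension by Weng, Maleki and Zheng \cite{WMZ}; Gaussian comparison \cite{TAH} is another route to it. Second, Stein's lemma leads to a singular integral, which is controlled by chaining over two families of nested intervals. Third, the optimal threshold is located through its stationarity equation, which requires the chaining again. The last two stages are Lemmas 11--18 of \cite{WM}. LASSO is treated separately, with estimates adapted from \cite{WMZ}. All three stages are absent from our proof. Related expansions for sparse signals \cite{WMZ,WWM} and for SLOPE \cite{SLOPE} also start from fixed point equations.

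Some of our ingredients are classical. Hoerl and Kennard \cite{HK} showed that ridge regression beats OLS by examining the risk near $\lambda=0$, and Knight and Fu \cite{KF} linearized the $\ell_q$ penalty at $\beta$ when $p$ is fixed. The fact that rotationally invariant vectors have asymptotically Gaussian coordinates is standard, and the proof we include follows the usual argument; see \cite{RSF} and \cite[Appendix F]{Fan}. What we add is the observation that a mean square bound on the correction $tGv$ suffices to identify the second-order term, despite the singularity of the penalty at zero. The distribution of the coordinates of $\hat\beta$ is never needed.

\section{The asymptotic framework}\label{sec:frame}

We work in the setting of \cite{WM}. The vectors $\beta$ and $w$ are deterministic. If they are random and independent of $X$, one conditions on them.

\begin{definition}
Instances $(X,\beta,w)$ indexed by $p$ form a converging sequence if, as $p\to\infty$,
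\begin{itemize}
\item[-] $n/p\to\delta$, and $X$ has independent $N(0,1/n)$ entries;
\item[-] the empirical law of the entries of $\beta$ converges, weakly and in second moment, to the law of a random variable $B$ with $\E B^2<\infty$;
\item[-] the empirical law of the entries of $w$ converges in the same sense to a centered law of variance $\sigma_w^2$.
\end{itemize}
\end{definition}

\begin{definition}
The asymptotic mean square error and its optimally tuned value are
\[
\AMSE(\lambda,q,\sigma_w)=\lim_{p\to\infty}\frac1p\|\hat\beta(\lambda,q)-\beta\|_2^2\quad\text{(a.s.)},\qquad
\AMSE^*_q=\inf_{\lambda\ge0}\AMSE(\lambda,q,\sigma_w).
\]
\end{definition}

As in \cite{WM}, this definition presupposes that the limit exists and is nonrandom, which is known \cite[Theorem 2.1]{WMZ}. We use no formula for it. Throughout, $\delta>1$, $\sigma_w>0$, and $\PP(B=0)=0$, the last being a standing assumption of \cite{WM}. We write
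\[
\kappa=\frac{\delta}{\delta-1},\qquad \tau^2=\kappa\sigma_w^2=\frac{\sigma_w^2}{1-1/\delta},\qquad F(u)=\PP(|B|\le u).
\]
We will see that $\tau^2$ is the AMSE of OLS. Finally, $Z$ is a standard normal variable independent of $B$, and $\phi$ is its density.

\section{Our main contributions}\label{sec:main}

\subsection{Second-order noise sensitivity analysis}

\begin{theorem}\label{thm:main}
Fix $q$, the law of $B$, and $\delta_0>1$. The following hold as $\sigma_w\to0$, uniformly over $\delta\ge\delta_0$.
\begin{itemize}
\item[(a)] If $1<q\le2$ and $\E|B|^{q-2}<\infty$, then
\[
\AMSE^*_q=\frac{\sigma_w^2}{1-1/\delta}-\frac{\delta^3\,C_q}{(\delta-1)^3}\,\sigma_w^4+o(\sigma_w^4),\qquad
C_q=\frac{(q-1)^2(\E|B|^{q-2})^2}{\E|B|^{2q-2}} .
\]
\item[(b)] If $q=1$ and $F(u)=\Theta(u^\ell)$ as $u\to0$ for some $\ell>0$, then
\[
\frac{\sigma_w^2}{1-1/\delta}-\AMSE^*_1=(4+o(1))\,\kappa\tau^2\big(\E\phi(B/\tau)\big)^2=\Theta(\sigma_w^{2\ell+2}).
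\]
\item[(c)] If $q=1$ and $\PP(|B|>\mu)=1$, then for every $0<\tilde\mu<\mu$,
\[
0\le\frac{\sigma_w^2}{1-1/\delta}-\AMSE^*_1=o\big(e^{-\tilde\mu^2/\tau^2}\big).
\]
\end{itemize}
\end{theorem}

Parts (a) and (b) contain Theorem 4 of \cite{WM}, and parts (a) and (c) contain its Theorem 3. Let us spell out the comparison.
\begin{enumerate}
\item For $1<q<2$, \cite{WM} assumes $F(u)=O(u^{2-q+\epsilon})$ for some $\epsilon>0$. This implies our assumption, since $\E|B|^{q-2}=(2-q)\int_0^\infty u^{q-3}F(u)\,du$. For $q=2$ our assumption is automatic, and $C_2=1/\E B^2$.
\item In the setting of (b), \cite{WM} places the gain between the orders $\sigma_w^{2\ell+2}$ and $\sigma_w^{2\ell+2}(\log\cdots\log(1/\sigma_w))^\ell$. Part (b) shows that the first is the true order.
\item If $F(u)\sim cu$ with $c>0$, then \eqref{eq:A1} below and dominated convergence give $2\E\phi(B/\tau)\sim c\tau$. So LASSO obeys the expansion in (a) with $c^2$ in place of $C_q$. This provides the comparison between LASSO and the other LQLS estimates for densities that are finite and positive at zero, which \cite{WM} left open.
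\end{enumerate}

\subsection{Implications for classical asymptotics}

Because Theorem \ref{thm:main} is uniform in $\delta$, it also gives the large sample results \cite[Theorems 5 and 6]{WM}.

\begin{corollary}
Let $y=X\beta+w/\sqrt\delta$, with $\sigma_w$ fixed and $\delta\to\infty$. Under the assumptions of (a),
\[
\AMSE_q^*=\frac{\sigma_w^2}{\delta}+\frac{\sigma_w^2-C_q\sigma_w^4}{\delta^2}+o(\delta^{-2}).
\]
Under those of (c), the same holds with $0$ in place of $C_q$. Under those of (b) with $\ell<1$, we have $\sigma_w^2/\delta-\AMSE_1^*=\Theta(\delta^{-\ell-1})$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with noise variance $\sigma_w^2/\delta$. Then $\kappa\to1$ and $\tau^2=\sigma_w^2(\delta^{-1}+\delta^{-2})+O(\delta^{-3})$.
\end{proof}

\section{Proofs of our main results}\label{sec:proof}

\subsection{Notations and preliminaries}

For $x,x'\in\mathbb{R}^p$ we use the normalized inner product $\langle x,x'\rangle=p^{-1}\sum_ix_ix_i'$ and its norm $\|x\|$. Scalar functions act on vectors entrywise. Put
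\[
\psi(x)=|x|^{q-1}\sign(x),\qquad \omega_r(x)=\psi(x+r)-\psi(x-r),\qquad m=\E\psi(B)^2=\E|B|^{2q-2},
\]
with $\psi(0)=0$. Note that $0<m<\infty$, and that $\psi(x)$ is a subgradient of $\frac1q|\cdot|^q$ at $x$. It is the only one unless $q=1$ and $x=0$.

\begin{lemma}\label{lem:psi}
Let $\xi$ be a subgradient of $\frac1q|\cdot|^q$ at $x+h$. Then
\begin{itemize}
\item[(i)] $|\xi-\psi(x)|\le2|h|^{q-1}$, where $0^0=1$;
\item[(ii)] $|\xi-\psi(x)|\le2|x|^{q-2}|h|$ if $x\neq0$;
\item[(iii)] $|\xi-\psi(x)|\le\omega_r(x)+2(|h|/r)^{3/2}$ if $0<r\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This is clear for $q=1$. For $q>1$, use the subadditivity of $u^{q-1}$ if $x$ and $x+h$ have the same sign, and $|x|,|x+h|\le|h|$ if they do not.

(ii) By symmetry and scaling, take $x=1$. If $|h|\ge1$, use (i). Otherwise $\xi=(1+h)^{q-1}$ lies between $1$ and $1+h$.

(iii) If $|h|<r$, both $\xi$ and $\psi(x)$ lie in $[\psi(x-r),\psi(x+r)]$, since subgradients are monotone. If $|h|\ge r$, use (i) and $|h|^{q-1}\le(|h|/r)^{q-1}\le(|h|/r)^{3/2}$.
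\end{proof}

We need two classical facts about $X^\top X$, both only in probability. Its smallest eigenvalue tends to $(1-\delta^{-1/2})^2$ \cite{BY}. Its empirical spectral law tends weakly to the Marchenko--Pastur law $\nu$ \cite{MP}, whose Stieltjes transform $S(z)=\int(x-z)^{-1}d\nu(x)$ satisfies $1/S=1-1/\delta-z-zS/\delta$ near $z=0$. Let $G=(X^\top X)^{-1}$ and $K=2(1-\delta_0^{-1/2})^{-2}$. It follows that $\PP(\|G\|_{\rm op}\le K)\to1$ and that, in probability,
\begin{equation}\label{eq:mp}
\frac1p\tr G^k\to\nu_k:=\int x^{-k}d\nu(x),\qquad \nu_1=S(0)=\kappa,\quad \nu_2=S'(0)=\kappa^3,\quad \nu_3\le K^2\kappa .
\end{equation}

\subsection{Analysis of OLS}

Let $e=GX^\top w$ be the error of OLS, and let $g=Ge$. The next lemma holds all the information about the design that we use.

\begin{lemma}\label{lem:ols}
There is a random variable $V$ such that $(Z,V)$ is centered Gaussian and independent of $B$, with $\E ZV=\kappa^2$ and $\E V^2\le K^2$, and such that almost surely along a subsequence of dimensions:
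\begin{itemize}
\item[(i)] $\|G\|_{\rm op}\le K$ eventually, and $\|G\psi(\beta)\|^2\to\kappa^3m$;
\item[(ii)] $p^{-1}\sum_if(\beta_i,e_i,g_i)\to\E f(B,\tau Z,\tau V)$ for every Borel function $f(b,x,x')$ that is bounded in absolute value by a multiple of $1+b^2+x^4+x'^4$ and is almost surely continuous at $(B,\tau Z,\tau V)$.
\end{itemize}
In particular, $\|e\|^2\to\tau^2$.
\end{lemma}

\begin{proof}
The law of $X$ is invariant under orthogonal transformations on either side. Suppose that $H$ is a symmetric $N\times N$ random matrix, with operator norm bounded in probability, whose law is invariant under orthogonal conjugation. For a deterministic $u$ with $u^\top u=1$ and an independent $z\sim N(0,I_N)$,
\[
u^\top Hu-\frac{\tr H}{N}\ \overset{d}{=}\ \frac{z^\top Hz}{z^\top z}-\frac{\tr H}{N}\ \to\ 0
\]
in probability, since given $H$ the variable $z^\top Hz$ has mean $\tr H$ and variance at most $2N\|H\|_{\rm op}^2$. Apply this to $H=G^2$ in the direction of $\psi(\beta)$, noting that $\|\psi(\beta)\|^2\to m$, and to $H=XG^{k+1}X^\top$, $k=1,2,3$, in the direction of $w$, noting that $\tr H=\tr G^k$. With $M=[e,g]\in\mathbb{R}^{p\times2}$, \eqref{eq:mp} gives, in probability,
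\[
\|G\psi(\beta)\|^2\to\kappa^3m,\qquad
\frac1pM^\top M\to\Sigma:=\sigma_w^2\begin{pmatrix}\nu_1&\nu_2\\ \nu_2&\nu_3\end{pmatrix}
=\tau^2\begin{pmatrix}1&\kappa^2\\ \kappa^2&\nu_3/\kappa\end{pmatrix}.
\]
Let $(\tau Z,\tau V)$ have covariance $\Sigma$.

Replacing $X$ by $XO^\top$, with $O$ orthogonal, replaces $M$ by $OM$. So the orthonormal factor in the polar decomposition of $M$ may be taken uniform and independent of $M^\top M$. That is, for an independent $p\times2$ matrix $W$ of standard normals,
\[
M\overset{d}{=}WT,\qquad T=(W^\top W/p)^{-1/2}(M^\top M/p)^{1/2}\to\Sigma^{1/2}\ \text{ in probability}.
\]
By the law of large numbers for the rows of $W$, the empirical law of $(\beta_i,e_i,g_i)$ therefore tends weakly, in probability, to the law of $(B,\tau Z,\tau V)$. Likewise the average of $\beta_i^2+e_i^4+g_i^4$ tends to the corresponding expectation. Along a subsequence, all these statements and the bound on $\|G\|_{\rm op}$ hold almost surely. Then (ii) follows from the continuous mapping theorem and uniform integrability.
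\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Roadmap}

We have to estimate the gain $\Gamma=\tau^2-\AMSE_q^*$, which is nonnegative because $\lambda=0$ is allowed. For a fixed $\epsilon\in(0,1)$, define
\[
A=\tau\,\E\big[Z\psi(B+\tau Z)\big],\qquad
D=K\tau\,\E\big[(1+|Z|)\,\omega_{\epsilon\tau}(B+\tau Z)\big].
\]
Both are nonnegative, since $\psi$ is nondecreasing and $\E Z\psi(B)=0$. Also $A=o(\tau)$, by dominated convergence. We first bound $\Gamma$ above and below in terms of $A\pm D$, for every $q\in[1,2]$. We then evaluate these two scalar integrals. As $1\le\kappa\le K$, the limits $\sigma_w\to0$ and $\tau\to0$ are the same.

\subsubsection{Reduction to a quadratic}

\begin{lemma}\label{lem:key}
For $q\in[1,2]$ and fixed $\epsilon\in(0,1)$, as $\tau\to0$, uniformly over $\delta\ge\delta_0$,
\[
(1-o(1))\,\frac{\kappa}{m}(A-D)_+^2\ \le\ \Gamma\ \le\ (1+o(1))\,\frac{\kappa}{m}(A+D)^2 .
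\]
\end{lemma}

\begin{proof}
Take any sequence of problems with $\delta\ge\delta_0$ and $\tau\to0$, each with a tuning $t=q\lambda\ge0$. For each problem, fix a subsequence of dimensions and a realization of the design for which Lemma \ref{lem:ols} holds and the error converges to its AMSE. Everything below is then deterministic. If $x$ depends on $p$, we write $x=o(\rho)$ to mean that $\limsup_p|x|=o(\rho)$ as $\tau\to0$, and similarly for $O(\rho)$.

The optimality condition of \eqref{eq:lqls} is $X^\top(y-X\hat\beta)=tv$, where $v_i$ is a subgradient of $\frac1q|\cdot|^q$ at $\hat\beta_i$. Hence
\begin{equation}\label{eq:kkt}
\hat\beta=\beta+e-tGv,\qquad
\Delta(t):=\tau^2-\AMSE(\lambda,q,\sigma_w)=\lim_p\big(2t\langle g,v\rangle-t^2\|Gv\|^2\big).
\end{equation}

\medskip\noindent\emph{Step 1: the quadratic term.} We claim that if $\Delta(t)\ge0$ along the sequence, or if $t=o(\tau)$, then
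\begin{equation}\label{eq:step1}
\|Gv\|^2=\kappa^3m+o(1)\qquad\text{and}\qquad t=o(\tau).
\end{equation}
In both cases $\|\hat\beta-\beta\|=O(\tau)$. In the first this is immediate. In the second it follows from \eqref{eq:kkt} and $|v_i|\le1+|\hat\beta_i|$, which give
\[
\|\hat\beta-\beta\|\le\|e\|+tK\big(1+\|\beta\|+\|\hat\beta-\beta\|\big).
\]
Consequently $\|v-\psi(\beta)\|=o(1)$. Indeed, for $q>1$, Lemma \ref{lem:psi}(i) and Jensen's inequality bound this norm by $2\|\hat\beta-\beta\|^{q-1}$. For $q=1$, the entries of $v-\psi(\beta)$ are bounded by $2$, and vanish unless $|\beta_i|\le\sqrt\tau$ or $|\hat\beta_i-\beta_i|\ge\sqrt\tau$. The fraction of such indices has upper limit at most $F(\sqrt\tau)+O(\tau)=o(1)$.

Lemma \ref{lem:ols}(i) now gives the first half of \eqref{eq:step1}. By Lemma \ref{lem:ols}(ii), $\|g\|=O(\tau)$ and $\langle g,\psi(\beta)\rangle\to\tau\E V\psi(B)=0$. So $\langle g,v\rangle=o(\tau)$ by the Cauchy--Schwarz inequality. If $\Delta(t)\ge0$, then \eqref{eq:kkt} yields $t^2(\kappa^3m+o(1))\le t\cdot o(\tau)$, which is the second half.

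\medskip\noindent\emph{Step 2: the linear term.} Let $t=o(\tau)$. Apply Lemma \ref{lem:psi}(iii) with $x=\beta_i+e_i$, $h=-t(Gv)_i$ and $r=\epsilon\tau$, multiply by $|g_i|$, and average over $i$:
\begin{equation}\label{eq:cross}
\big|\langle g,v\rangle-\langle g,\psi(\beta+e)\rangle\big|
\le\big\langle|g|,\omega_{\epsilon\tau}(\beta+e)\big\rangle
+2\Big(\frac{t}{\epsilon\tau}\Big)^{3/2}\big\langle|g|,|Gv|^{3/2}\big\rangle .
\end{equation}
By H\"older's inequality, Lemma \ref{lem:ols}(ii) and \eqref{eq:step1},
\[
\big\langle|g|,|Gv|^{3/2}\big\rangle\le\Big(\frac1p\sum_ig_i^4\Big)^{1/4}\|Gv\|^{3/2}=O(\tau).
\]
Thus the last term of \eqref{eq:cross} is $O(t\sqrt{t/\tau})=o(t)$. Next, $\E[V\mid Z]=\kappa^2Z$, and $\E[|V|\mid Z]\le K(1+|Z|)$ because $\kappa^2\le(\E V^2)^{1/2}\le K$. Since $B+\tau Z$ has no atoms, Lemma \ref{lem:ols}(ii) gives
\[
\lim_p\,\langle g,\psi(\beta+e)\rangle=\kappa^2A,\qquad
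\lim_p\,\big\langle|g|,\omega_{\epsilon\tau}(\beta+e)\big\rangle\le D\le\kappa^2D .
\]
Inserting these estimates and \eqref{eq:step1} into \eqref{eq:kkt}, we obtain
\begin{equation}\label{eq:quad}
\big|\Delta(t)-(2\kappa^2At-\kappa^3mt^2)\big|\le2\kappa^2Dt+o(t^2)\qquad\text{whenever } t=o(\tau).
\end{equation}

\medskip\noindent\emph{Step 3: tuning.} The choice $t=(A-D)_+/(\kappa m)$ is $o(\tau)$. For this $t$, \eqref{eq:quad} and $\Gamma\ge\Delta(t)$ give the lower bound. For the upper bound, choose $t$ with $\Delta(t)\ge(1-\tau)\Gamma\ge0$. By Step 1, $t=o(\tau)$, so \eqref{eq:quad} gives
\[
(1-\tau)\Gamma\le2\kappa^2(A+D)t-(1-o(1))\kappa^3mt^2\le(1+o(1))\,\frac{\kappa}{m}(A+D)^2 . \qedhere
\]
\end{proof}

\subsubsection{Proof for the case $1<q\le2$}

For every real $u$, as $\tau\to0$,
\[
\frac{\psi(B+\tau u)-\psi(B)}{\tau}\to(q-1)|B|^{q-2}u\qquad\text{almost surely},
\]
and by Lemma \ref{lem:psi}(ii) the quotient is at most $2|B|^{q-2}|u|$ in absolute value. Put $a=(q-1)\E|B|^{q-2}\in(0,\infty)$. Dominated convergence with $u=Z$ and $u=Z\pm\epsilon$ gives
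\[
\frac{A}{\tau^2}\to a,\qquad \frac{D}{\tau^2}\to2K\epsilon a\,\E(1+|Z|).
\]
Apply Lemma \ref{lem:key} and then let $\epsilon\to0$. We find $\Gamma=(1+o(1))\kappa\tau^4a^2/m=(1+o(1))\kappa^3C_q\sigma_w^4$, which is part (a).

\subsubsection{Proof for the case $q=1$}

Now $m=1$. Since $\E[Z\sign(x+Z)]=2\phi(x)=\E[|Z|\mathbf{1}(|Z|\ge|x|)]$,
\begin{equation}\label{eq:A1}
A=\tau L(\tau),\qquad L(\tau):=2\E\phi(B/\tau)=\E\big[|Z|\,F(\tau|Z|)\big].
\end{equation}
To bound $D$, fix $\theta\in(0,1)$. If $|x+z|\le1$, then
\[
(1+|z|)\phi(z)\le(2+|x|)e^{|x|}\phi(x)\le c_\theta\,\phi(\theta x)
\]
for a constant $c_\theta$ that depends only on $\theta$. As $\omega_r(x)\le2\cdot\mathbf{1}(|x|\le r)$, it follows that
\begin{equation}\label{eq:D1}
D\le2K\tau\,\E\int_{|B/\tau+z|\le\epsilon}(1+|z|)\phi(z)\,dz\le2Kc_\theta\,\epsilon\,\tau L(\tau/\theta).
\end{equation}

In the setting of part (b), $F(u)/u^\ell$ is bounded above on $(0,\infty)$ and bounded away from zero for small $u$. So $L(\tau)=\Theta(\tau^\ell)$ by \eqref{eq:A1}. With $\theta=1/2$, \eqref{eq:D1} shows that $D\le C\epsilon A$ for small $\tau$, where $C$ does not depend on $\epsilon$. Applying Lemma \ref{lem:key} and letting $\epsilon\to0$, we get $\Gamma=(1+o(1))\kappa\tau^2L(\tau)^2=\Theta(\tau^{2\ell+2})$, as claimed.

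In the setting of part (c), take $\theta=\tilde\mu/\mu$. Then $L(\tau)\le L(\tau/\theta)\le2\phi(\tilde\mu/\tau)$, so $A+D=O(\tau\phi(\tilde\mu/\tau))$. Lemma \ref{lem:key} with $\epsilon=1/2$ gives $\Gamma=O(\tau^2e^{-\tilde\mu^2/\tau^2})$. Theorem \ref{thm:main} is proved. \qed

\end{document}
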